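\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{{\rm PSL}_2(\mathbb C)}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Separated points of moduli spaces]{Separated points of moduli spaces of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact hyperbolizable 3-manifold with incompressible boundary. We determine exactly where the action of $\Out(\pi_1(M))$ on the deformation space $AH(M)$ fails to be proper, and exactly where the moduli space $AI(M)=AH(M)/\Out(\pi_1(M))$ fails to be Hausdorff. The two sets correspond. The rank one cusps and degenerate ends of a hyperbolic 3-manifold determine a subsurface of the boundary of its compact core, and the failure occurs if and only if an entire component of this subsurface is one side of an essential embedded product.
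\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, orientable, hyperbolizable 3-manifold with non-abelian fundamental group. The group $\Out(\pi_1(M))$ acts on the $\PSL$-character variety $X(M)$, preserving the set $AH(M)$ of discrete faithful representations. The quotient
$$AI(M)=AH(M)/\Out(\pi_1(M))$$
parameterizes the unmarked manifolds $N_\rho=\HH/\rho(\pi_1(M))$.

Canary and Storm \cite{CS} showed that the topology of $M$ governs the separation properties of $AI(M)$. When $\partial M$ contains no tori, they proved that proper discontinuity of the action on $AH(M)$, and the Hausdorff property for $AI(M)$, are each equivalent to the absence of primitive essential annuli in $M$. Canary and Magid \cite{CMa} allowed tori when the boundary is incompressible. The pathology for surface groups is studied further in \cite{CS0} and by Bergfalk and Smythe \cite{BS}.

When there are primitive essential annuli, these papers produce some points of $AH(M)$ at which the action is not proper, and a set of points at which it is. We decide the question at every point. Say that $\Out(\pi_1(M))$ {\em acts properly at} $\rho$ if $\{\rho_n\circ\phi_n\}$ leaves every compact set whenever $\rho_n\to\rho$ in $AH(M)$ and the $\phi_n$ are distinct outer automorphisms. A point of $AI(M)$ is {\em separated} if it and any other point have disjoint neighborhoods.

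Let $(M_\rho,P_\rho)$ be a relative compact core for $N_\rho$. Form the union of the annuli of $P_\rho$ with those components of $\partial M_\rho-P_\rho$ which face degenerate ends. We call a component of this union a {\em cluster} of $\rho$. So the clusters are what remains of the non-toroidal boundary once the conformal boundary is removed. A cluster $Z$ is {\em transparent} if there is an embedding $e:Z\times[0,1]\to M_\rho$, with $e(z,0)=z$ and $e^{-1}(\partial M_\rho)=Z\times\{0,1\}$, such that the arcs $e(\{z\}\times[0,1])$ are not homotopic into $\partial M_\rho$ relative to their endpoints.

\begin{theorem}\label{main}
Let $M$ be a compact hyperbolizable 3-manifold with incompressible boundary and non-abelian fundamental group. For $\rho\in AH(M)$ the following are equivalent.
\begin{enumerate}
\item $N_\rho$ is a separated point of $AI(M)$.
\item $\Out(\pi_1(M))$ acts properly at $\rho$.
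\item No cluster of $\rho$ is transparent.
\end{enumerate}
If they fail, then uncountably many points of $AI(M)$ cannot be separated from $N_\rho$.
\end{theorem}

Toroidal boundary components and interval bundles are allowed, and there is no restriction on the ends of $N_\rho$. In a product every cluster is transparent, so we obtain the following.

\begin{corollary}\label{surface}
If $S$ is a closed orientable surface of genus at least two, then the separated points of $AI(S\times I)$ are precisely the quasifuchsian manifolds.
\end{corollary}

The earlier properness results come from domains of discontinuity in $X(M)$; see \cite{CS,CMa} and Lee \cite{Lee}. For twisted interval bundles, Lee determined which points of $AH(M)$ lie in such a domain. Theorem \ref{main} cannot be reached in this way. A cusp at the core of an essential annulus prevents a representation from lying in a domain of discontinuity, but inside $AH(M)$ an adjacent degenerate end can make the cusp harmless.

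\begin{corollary}\label{example}
Suppose that $\partial M$ is incompressible and contains no tori, that $M$ contains a primitive essential annulus, and that its characteristic submanifold consists of solid tori. Then $\Out(\pi_1(M))$ acts properly at some point of $AH(M)$ which lies in no domain of discontinuity in $X(M)$. Moreover, the set of separated points of $AI(M)$ is not open.
\end{corollary}

We also record that the global criterion of Canary and Storm needs no hypothesis on the boundary. After \cite{CS} and \cite{CMa}, only two groups remain to be checked.

\begin{prop}\label{global}
Let $M$ be any compact hyperbolizable 3-manifold with non-abelian fundamental group. Then $AI(M)$ is Hausdorff if and only if $\Out(\pi_1(M))$ acts properly discontinuously on $AH(M)$, if and only if $M$ contains no primitive essential annulus.
\end{prop}

We do not obtain a pointwise criterion when the boundary is compressible. We also do not settle the conjecture, recalled in \cite{CS}, that quasifuchsian space is the maximal domain of discontinuity in $X(S\times I)$.

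\bigskip\noindent
{\bf Outline of paper:} Section \ref{prelim} states the results which we quote.

Section \ref{failure} treats a representation with a transparent cluster. We approximate it by geometrically finite groups and adjoin a second parabolic at each cusp. The enlarged groups contain new markings which pass on the far side of the cluster, and these stay bounded. The prototypes are the limits of Kerckhoff and Thurston \cite{KT} and Brock \cite{Br2}. Dehn filling is used as in \cite{CS}, and parabolics are adjoined as in Bromberg \cite{Brom}.

Section \ref{ends} contains two lemmas on cusps adjacent to degenerate ends. One, deduced from work of Brock, Bromberg, Canary and Minsky \cite{BBCM}, shows that a curve of bounded length cannot move out the end on one side of a cusp without moving out the end on the other side. The other shows that the two ends trap any third surface attached along the cusp.

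In section \ref{proper} we show that a failure of properness comes from a cusp or a degenerate end carried by the characteristic submanifold. The two lemmas then spread this conclusion over a whole cluster. Section \ref{assembly} proves the results stated above.

\section{Preliminaries}\label{prelim}

Except in the proof of Proposition \ref{global}, $M$ has incompressible boundary. We write $\Gamma=\pi_1(M)$. This group is non-abelian and is not virtually free. The centralizer of each non-trivial element is free abelian of rank one or two. We use the same letter for a map and the homomorphism it induces.

\subsection{Deformation spaces}

Write $\rho\sim\sigma$ if $(\rho,\sigma)$ is in the closure of the orbit relation in $AH(M)\times AH(M)$. The relation $\sim$ is closed, and it is unaffected by precomposing either entry with an automorphism. Since the projection to $AI(M)$ is open, $\rho\sim\sigma$ exactly when $N_\rho$ and $N_\sigma$ have no disjoint neighborhoods.

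Let $\rho_n\to\rho$ be discrete faithful representations. After passing to a subsequence, the groups $\rho_n(\Gamma)$ converge geometrically to a torsion-free Kleinian group $\hat G$ containing $\rho(\Gamma)$. We use three standard facts; see \cite{JM,Th}.
\begin{enumerate}
\item[(L1)] If $\rho_n(g_n)\to\rho(h)$, then $g_n=h$ for all large $n$.
\item[(L2)] If $k_n\in\PSL$ and $k_n\rho_nk_n^{-1}$ is bounded on each element of a non-abelian subgroup, then $\{k_n\}$ is bounded.
\item[(L3)] For each $L$ there is $\epsilon(L)>0$ with the following property. If two non-commuting elements of a torsion-free Kleinian group move $x\in\HH$ by at most $L$, then every non-trivial element moves $x$ by at least $\epsilon(L)$.
\end{enumerate}

\subsection{Topological background}

We call the components of the boundary of the universal cover $\tilde M$ {\em planes}. A $\pi_1$-injective proper map of an annulus to $M$ is {\em essential} if its lifts join distinct planes. The following summarizes the theory of Jaco--Shalen \cite{JS} and Johannson \cite{Jo} in our setting. See \cite[Chapters 5 and 10]{CM} and \cite[Sections 2 and 3]{CMa}.

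\begin{theorem}\label{char}
The characteristic submanifold $\Sigma\subset M$ has these properties.
\begin{enumerate}
\item Its frontier consists of essential annuli. Its components are solid tori, thickened tori, and interval bundles over surfaces of negative Euler characteristic which meet $\partial M$ in their $\partial I$-bundles. The frontier annuli of a solid or thickened torus are homotopic within it.
\item A component of $M-\Sigma$ with abelian fundamental group is a product region between an interval bundle and a solid or thickened torus. The interval bundles are maximal: no two of their frontier annuli are parallel.
\item Every essential map of an annulus is properly homotopic into $\Sigma$.
\item Every element of some finite index subgroup of $\Out(\Gamma)$ is realized by a homotopy equivalence which preserves each component of $\Sigma$ and is the identity on $\overline{M-\Sigma}$. On the group of each interval bundle it agrees with a homeomorphism of the base fixing the boundary pointwise.
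\end{enumerate}
\end{theorem}

The lifts of the frontier annuli cut $\tilde M$ into pieces, which are the vertices of a tree. A {\em page} is a piece with non-abelian stabilizer. A {\em bundle page} is one which covers an interval bundle component of $\Sigma$. It meets $\partial\tilde M$ in two {\em faces}, which lie in distinct planes. Two pages are {\em adjacent} if no other page separates them. By (1) and (2), all lifted annuli between adjacent pages have the same stabilizer.

\begin{lemma}\label{planes}
Let $g$ stabilize a bundle page $Q$ and be non-trivial and non-peripheral in the group of the base surface. Then every plane stabilized by $g$ contains a face of $Q$.
\end{lemma}

\begin{proof}
The element $g^2$ stabilizes both faces of $Q$, and $Q$ is the only piece it stabilizes. A third plane would give an essential annulus carrying $g^2$. By Theorem \ref{char}(3), its $g^2$-invariant lift is properly homotopic into $Q$. So the third plane meets $Q$, a contradiction.
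\end{proof}

\subsection{Hyperbolic background}

Fix $\rho\in AH(M)$, and let $N^0$ be the complement in $N=N_\rho$ of small cusp neighborhoods. A relative compact core for $N^0$ has incompressible boundary, and $AH(M)$ depends only on $\Gamma$. So we may and do take $M$ to be this core, and we put $P=M\cap\partial N^0$. The pair $(M,P)$ is pared. In particular, the core of each annulus of $P$ generates its own centralizer, and no essential annulus has both ends in $P$. We call these cores {\em cusp curves}.

The closures of the components of $\partial M-P$ are the {\em sides}. By Bonahon \cite{Bon}, each side $F$ cuts off an end $F\times[0,\infty)$ of $N^0$. Either $F$ is geometrically finite and carries a conformal structure, or it is degenerate and carries an ending lamination $\lambda_F$, which is minimal and fills $F$.

For a Kleinian surface group, the unrealizable minimal laminations are the parabolic curves and the ending laminations, and distinct ends have distinct ending laminations \cite{Th,Bon}. If $S$ is closed, length extends to a continuous function on $AH(S\times I)\times ML(S)$, homogeneous in the second variable, which vanishes exactly when every component of the lamination is unrealizable (Brock \cite{Br}).

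\medskip\noindent
{\bf Covering Theorem} (Thurston \cite{Th}, Canary \cite{Can}). {\em Let $p:N_1\to N_2$ be a covering of hyperbolic 3-manifolds, with $N_1$ tame, and let $E$ be a degenerate end of $N_1^0$. Unless $N_2$ has finite volume and $N_1$ is finitely covered by the manifold associated to a virtual fiber subgroup, $p$ is finite-to-one on a neighborhood of $E$. In that case, if $N_2$ is tame, $E$ finitely covers a degenerate end of $N_2^0$.}

\medskip\noindent
{\bf Hyperbolic Dehn Filling Theorem} (Bonahon--Otal, Comar; see \cite[Section 10]{ACM}). {\em Let $H$ be a torsion-free geometrically finite Kleinian group without rank one cusps. Let $\gen{\gamma_i,t_i}$, $1\le i\le m$, be the groups of distinct rank two cusps. For large $n$ there are representations $\beta_n:H\to\PSL$, converging to the inclusion, with discrete image and with kernel normally generated by the elements $t_i\gamma_i^{-n}$.}

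\medskip

The next statement is the form in which the Density Theorem is proved. Subsequences converge to manifolds with the prescribed topology and end invariants by Ohshika \cite{Oh} and Namazi--Souto \cite{NS}. The Ending Lamination Theorem \cite{BCM} then identifies the limits.

\begin{theorem}\label{density}
For each degenerate side $F$ of $\rho$ fix a transverse measure on $\lambda_F$. Let $X_{k,F}$ converge to it in the Thurston compactification of the Teichm\"uller space of $F$, and suppose that simple closed curves of bounded $X_{k,F}$-length converge to it projectively. Let $\rho_k$ be the geometrically finite uniformization of $(M,P)$ with structure $X_{k,F}$ on each such $F$, and with the structure of $\rho$ on each other side. Then $\rho_k\to\rho$.
\end{theorem}

For an essential subsurface $W$ of a closed surface $S$, let $\pi_W$ be projection to the curve complex of $W$, and let $d_W$ be the distance between projections. If two curves both cut $W$, their $d_W$-distance is bounded in terms of their intersection number. If $W$ is not an annulus and $\lambda$ is minimal and fills $W$, then $\lambda$ is a boundary point of the curve complex. In this case $\pi_W(\alpha_n)\to\lambda$ if and only if every Hausdorff limit of $\{\alpha_n\}$ contains $\lambda$; see \cite{Kl,BBCM}. Let $\nu^\pm(\eta)$ be the end invariants of $\eta\in AH(S\times I)$.

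\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{BBCM}}]\label{bbcm}
The following hold, and they also hold with the two directions interchanged.
\begin{enumerate}
\item If $\eta_n\to\eta$ and $F$ faces an upward degenerate end of $\eta$ with lamination $\lambda$, then $\pi_F(\nu^+(\eta_n))\to\lambda$.
\item Given $L$ there is $c=c(S,L)$ as follows. Let $W$ be an essential subsurface other than a pair of pants, and let $\alpha$ be a simple closed curve of $\eta$-length at most $L$ which crosses a component $\gamma$ of $\partial W$. If the geodesic $\alpha^*$ lies below $\gamma^*$, then $d_W(\alpha,\nu^-(\eta))\le c$. If $W$ is not an annulus and $d_W(\alpha,\nu^+(\eta))>c$, then $\alpha^*$ lies below $\gamma^*$.
\end{enumerate}
\end{theorem}

\section{Transparent clusters and the failure of separation}\label{failure}

In this section we prove the following.

\begin{prop}\label{nonsep}
If $\rho$ has a transparent cluster, then $\rho\sim\sigma$ for uncountably many $\sigma\in AH(M)$.
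\end{prop}

We first locate a bounded marking of a conformal boundary component, as seen from one of its cusps. Let $T_c(z)=z+c$, and let $\mathbb U$ be the upper half-plane.

\begin{lemma}\label{koebe}
Let $\Gamma_0$ be a Fuchsian lattice acting on $\mathbb U$ and containing $T_1$. There is a compact set $K$ of discrete faithful representations of $\Gamma_0$ with the following property. Suppose that $\eta:\Gamma_0\to\PSL$ fixes $T_1$ and that $f:\mathbb U\to\mathbb C$ is univalent and $\eta$-equivariant. Let $\{\Ima z>b\}$ be the largest upper half-plane in $f(\mathbb U)$. Then $T_c^{-1}\eta T_c\in K$ for some $c$ with $|\Ima c-b|\le1$.
\end{lemma}

\begin{proof}
In the coordinate $e^{2\pi iz}$, the map $f$ descends to a univalent map $g$ of the unit disk with $g(0)=0$. Let $c$ be the limit of $f(z)-z$ as $\Ima z\to\infty$, so that $g'(0)=e^{2\pi ic}$. The theorems of Koebe and Schwarz give $|g'(0)|/4\le e^{-2\pi b}\le|g'(0)|$. The maps $g/g'(0)$, and hence the maps $f-c$, lie in a compact family of univalent maps. Since $f-c$ conjugates $\Gamma_0$ to $T_c^{-1}\eta T_c$, the lemma follows.
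\end{proof}

\begin{proof}[Proof of Proposition \ref{nonsep}]
Let $Z$ be a transparent cluster, and regard $Z\times I$ as a submanifold of $M$.

\smallskip\noindent{\em Step 1: approximation.}
For each degenerate side $F$ choose a finite area structure $X_F$ and a transverse measure on $\lambda_F$. Choose pseudo-Anosov classes on $F$ whose attracting laminations tend to this measured lamination. Taking sufficiently high powers gives homeomorphisms $\psi_{k,F}$, fixing $\partial F$ pointwise, such that Theorem \ref{density} applies to $X_{k,F}=\psi_{k,F}(X_F)$. Let $\rho_k\to\rho$ be the resulting representations. Let $\Psi_k:M\to M$ equal $\psi_{k,F}\times{\rm id}$ on $F\times I$ for each side $F\subset Z$, and the identity elsewhere.

If $Z$ contains no cusp curve, then $Z$ is closed and $M=Z\times I$. The representations $\rho_k\circ\Psi_k$ lie in the Bers slice of $X_Z$. They accumulate at some $\sigma$ which has $X_Z$ in its conformal boundary, and $\rho\sim\sigma$. As $X_Z$ was arbitrary, this case is finished. From now on $Z$ contains a cusp curve.

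\smallskip\noindent{\em Step 2: adjoining parabolics.}
Represent each cusp curve, whether or not it is in $Z$, by an element $\gamma\in\Gamma$. Choose coordinates on the sphere, depending on $\gamma$ and converging as $k\to\infty$, in which $\rho_k(\gamma)=T_1$. Let $a_k\le\Ima z\le b_k$ be the smallest strip containing the finite limit points of $\rho_k(\Gamma)$. The half-planes above and below it lie in components of the domain of discontinuity which cover the sides adjacent to $\gamma$. Call these the upper and lower sides.

By the Schwarz lemma, $T_1$ moves points with $\Ima z>b_k+1$ or $\Ima z<a_k-1$ a Poincar\'e distance less than $1$. So these half-planes project into the standard cusp neighborhoods of the conformal boundary. Hence they are precisely invariant under $\gen\gamma$, and as $\gamma$ varies all their distinct translates are disjoint. Fix $s\in\mathbb R$, and extend $\rho_k$ to
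$$\hat\Gamma=\gen{\Gamma,\ t_\gamma\mid [\gamma,t_\gamma]=1\text{ for each cusp curve }\gamma}$$
by setting
$$\hat\rho_k(t_\gamma)(z)=z+s+i(b_k-a_k+4).$$
By Maskit's second combination theorem \cite[VII.E]{Ma}, $\hat\rho_k$ is discrete, faithful and geometrically finite. Its quotient is obtained from $N_{\rho_k}$ by removing, for each $\gamma$, the half-spaces over $\Ima z>b_k+2$ and $\Ima z<a_k-2$ and gluing the two resulting cylinders. Each rank one cusp thereby becomes a rank two cusp.

Let $r_n:\hat\Gamma\to\Gamma$ be the retraction with $r_n(t_\gamma)=\gamma^n$. For fixed $k$, the Hyperbolic Dehn Filling Theorem gives discrete faithful representations $\eta_n$ of $\Gamma$ with $\eta_n\circ r_n\to\hat\rho_k$.

\smallskip\noindent{\em Step 3: a second marking.}
Cut $M$ along the essential annuli $A_\gamma=\gamma\times I$, for the cusp curves $\gamma\subset Z$. Their cores are pairwise non-homotopic and generate maximal abelian subgroups, so every piece has non-abelian fundamental group. In the dual tree let $\varepsilon_\gamma$ be the edge stabilized by $\gamma$, directed from the lower side to the upper side. Let $G^-_\gamma$ and $G^+_\gamma$ be the stabilizers of its initial and terminal vertices. Give the directed edge $g\varepsilon_\gamma$ the label $gt_\gamma^{-1}g^{-1}$, and give its reverse the inverse label. Fix a vertex $v_0$ and put
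$$j(g)=\ell_1\cdots\ell_m\,g,$$
where $\ell_1,\dots,\ell_m$ are the labels along the path from $v_0$ to $gv_0$. Then $j:\Gamma\to\hat\Gamma$ is a homomorphism, and $r_n\circ j$ is an automorphism, namely a product of Dehn twists in the $A_\gamma$. Since $\eta_n\to\rho_k$ and $\eta_n\circ r_n\circ j\to\hat\rho_k\circ j$, we have $\rho_k\sim\hat\rho_k\circ j$. Therefore
$$\rho_k\sim\sigma_k:=\hat\rho_k\circ j\circ\Psi_k\circ D_k$$
for any product $D_k$ of Dehn twists in the $A_\gamma$.

\smallskip\noindent{\em Step 4: boundedness.}
Fix $\gamma\subset Z$. Use the coordinates for $\gamma$ and a base point on $A_\gamma$, so that $\Psi_k$ preserves $G^\pm_\gamma$. We claim that there are $c_k^\pm\in\mathbb C$, with
$$\Ima c_k^+=b_k+O(1),\qquad \Ima c_k^-=a_k+O(1),$$
such that $T_{c_k^\pm}^{-1}(\rho_k\circ\Psi_k)T_{c_k^\pm}$ is bounded on $G^\pm_\gamma$. By symmetry we consider only the upper side $F$.

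If $F$ is degenerate for $\rho$, then $G^+_\gamma=\pi_1(F)$. On this group $\rho_k\circ\Psi_k$ is conformally conjugate to the fixed Fuchsian group of $X_F$, and the claim is Lemma \ref{koebe}. If $F$ is geometrically finite for $\rho$, then $\Psi_k$ is the identity on $G^+_\gamma$ and the structure on $F$ is independent of $k$. Apply Lemma \ref{koebe} to $\rho_k|_{\pi_1(F)}$. The resulting numbers $c$ are bounded by (L2). So $b_k$ is bounded, and we may take $c_k^+=0$.

Up to a single conjugation, $\sigma_k$ agrees with $\rho_k\circ\Psi_k$ on $G^-_\gamma$ and with $T_{w_k}(\rho_k\circ\Psi_k)T_{w_k}^{-1}$ on $G^+_\gamma$, where
$$w_k=m_k-s-i(b_k-a_k+4).$$
The integer $m_k$ can be prescribed, independently for each $\gamma$, by the choice of $D_k$. The imaginary part of $c_k^++w_k-c_k^-$ is bounded by the claim. Choose $m_k$, independent of $s$, so that the real part is bounded too. Then one conjugate of $\sigma_k$ is bounded on both $G^-_\gamma$ and $G^+_\gamma$.

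For each vertex $v$ of the tree we can now choose points $x_k(v)\in\HH$, $\sigma_k$-equivariantly in $v$, which each element of the stabilizer of $v$ moves by a bounded amount. By (L2) and the previous paragraph, the points chosen for adjacent vertices remain a bounded distance apart. Hence $d(x_k(v_0),\sigma_k(g)x_k(v_0))$ is bounded for each $g\in\Gamma$. So $\{\sigma_k\}$ accumulates at some $\sigma^s\in AH(M)$, and $\rho\sim\sigma^s$.

Finally fix one $\gamma\subset Z$, and pass at the outset to a subsequence along which the normalized restrictions to $G^\pm_\gamma$ converge when $s=0$. Take elements of $G^-_\gamma-\gen\gamma$ and $G^+_\gamma-\gen\gamma$, with limits $u$ and $v$. Neither $u$ nor $v$ fixes $\infty$. Under $\sigma^s$ the product of these elements has trace $\pm\operatorname{tr}(uT_s^{-1}vT_s)$, which is a polynomial of degree two in $s$. So there are uncountably many distinct $\sigma^s$.
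\end{proof}

\section{Cusps adjacent to degenerate ends}\label{ends}

\subsection{Curves which cross a cusp}

\begin{lemma}\label{cross}
Let $\eta_n\to\eta$ in $AH(S\times I)$, with $S$ closed. Let $F$ face a degenerate end of $\eta$ with lamination $\lambda$, and let $\gamma$ be a component of $\partial F$. Let $W$ be an essential subsurface, possibly an annulus but not a pair of pants, with $\gamma$ in its boundary. Suppose that the simple closed curves $\alpha_n$ cross $\gamma$ and have bounded $\eta_n$-length. If $\pi_W(\alpha_n)$ leaves every bounded set, then $\pi_F(\alpha_n)\to\lambda$.
\end{lemma}

\begin{proof}
We may assume that the end is upward and, by the Density Theorem \cite{BCM}, that each $\eta_n$ is quasifuchsian. Write $\nu_n^\pm=\nu^\pm(\eta_n)$. Fix a curve $\alpha$ crossing $\gamma$. Its $\eta_n$-lengths are bounded. By Theorem \ref{bbcm}(2) there is $c$ such that, for $\beta=\alpha$ or $\beta=\alpha_n$,
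$$d_F(\beta,\nu_n^+)>c\quad\Longrightarrow\quad d_W(\beta,\nu_n^-)\le c.$$
Since $\pi_F(\nu_n^+)\to\lambda$, we get $d_W(\alpha,\nu_n^-)\le c$ for large $n$. Thus $d_W(\alpha_n,\nu_n^-)\to\infty$, and so $d_F(\alpha_n,\nu_n^+)\le c$ for large $n$.
\end{proof}

\subsection{Degenerate ends in geometric limits}

Let $\rho_n\to\rho$ have geometric limit $\hat G$, and let $p:N\to\hat N=\HH/\hat G$ be the covering. For a side $F$, let $U_F$ be the union of the end $F\times[0,\infty)$ with the vertical rays running into the cusps from $\partial F\times[0,\infty)$. Its frontier $F^+$ is the union of $F$ and the rays from $\partial F$. The following use of the Covering Theorem goes back to Thurston; compare \cite{AC}.

\begin{lemma}\label{endproper}
If $N$ has a cusp and $F$ is degenerate, then $p|_{U_F}$ is proper, and in particular finite-to-one.
\end{lemma}

\begin{proof}
The exceptional case of the Covering Theorem cannot occur, since the fiber would be punctured and $\Gamma$ would be virtually free. Suppose that $y_i\in U_F$ leave every compact set and that $p(y_i)\to q$. The injectivity radii at the $y_i$ are bounded below. So, after we shrink the cusp neighborhoods, the $y_i$ exit the end of $N^0$ facing $F$ and stay at distance at least $1$ from $\partial N^0$. There are preimages of $q$ close to the $y_i$, contradicting the Covering Theorem.
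\end{proof}

\subsection{Surfaces trapped between two ends}

\begin{lemma}\label{trap}
Let $\rho_n\to\rho$. Let $\gamma$ be a cusp curve whose adjacent sides $F$ and $F'$ (possibly equal) are both degenerate, and base all fundamental groups on $\gamma$. Let $G\subset\Gamma$ be identified with $\pi_1(B)$, where $B$ is a compact surface with $\chi(B)<0$, based on a boundary component which represents $\gamma$. Suppose that
$$G\cap\pi_1(F)=G\cap\pi_1(F')=\gen\gamma.$$
Let $\psi_n$ be homeomorphisms of $B$ fixing $\partial B$ pointwise. If $k_n(\rho_n\circ\psi_n)k_n^{-1}$ converges on $G$, then $\{k_n\rho_n(\gamma)^{m_n}\}$ is bounded for suitable integers $m_n$.
\end{lemma}

\begin{proof}
Fix $o\in\HH$ and let $x_n=k_n^{-1}o$. If the lemma fails, then along a subsequence
$$d(x_n,\gen{\rho_n(\gamma)}o)\to\infty,$$
and we may assume that the geometric limit $\hat G$ exists. Let $Y_n(L)$ be the set of points of $\HH$ moved at most $L$ by $\rho_n(\gamma)$ and by some element of $\rho_n(G-\gen\gamma)$. This set is invariant under $\rho_n(\gamma)$.

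\smallskip\noindent{\em Step 1. There are $L$ and $D$ such that, for large $n$, some chain of points of $Y_n(L)$ joins $o$ to $x_n$, with steps of length at most $D$ modulo $\gen{\rho_n(\gamma)}$.}

We interpolate pleated surfaces, in the manner of Thurston \cite{Th}. Choose equivariantly a fixed point for the $\rho_n$-image of each maximal peripheral subgroup of $G$. Let $\xi_n$ be the point chosen for $\gamma$. Each ideal triangulation $\Delta$ of the interior of $B$ then determines a pleated map $B_\Delta\to N_{\rho_n}$. Here $B_\Delta$ is a hyperbolic surface of area $2\pi|\chi(B)|$. Its boundary components are cusps or geodesics, whose lengths are the translation lengths under $\rho_n$. These are bounded, and the length $l_n$ of $\gamma$ tends to $0$.

Let $c_\Delta$ be the curve of length $1$ bounding a collar, or horocyclic neighborhood, of $\gamma$ in $B_\Delta$. If we enlarge this collar, the area bound forces it to meet itself or another boundary component within distance $2\pi|\chi(B)|$. So through each point of $c_\Delta$ there is a loop of bounded length which is not a power of $\gamma$. Thus the $\gamma$-invariant lift of $c_\Delta$ maps into $Y_n(L)$, with $L$ independent of $n$ and $\Delta$.

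Next, a geodesic ending at $\xi_n$ meets $Y_n(L)$ in a set of uniformly bounded diameter. To see this, put $\xi_n$ at $\infty$. The displacement $d$ of $\rho_n(\gamma)$ at height $t$ on a vertical line satisfies
$$\cosh d=\cosh l_n+\kappa/t^2,$$
where $\kappa\ge0$ is constant along the line. On $Y_n(L)$ we have $\epsilon(L)\le d\le L$ by (L3). Once $l_n\le\epsilon(L)/2$, this determines $t$ up to a bounded factor. Every edge of $\Delta$ which ends at $\gamma$ crosses $c_\Delta$. So if $\Delta$ and $\Delta'$ share such an edge, the images of $c_\Delta$ and $c_{\Delta'}$ in $\HH/\gen{\rho_n(\gamma)}$ are a bounded distance apart.

Fix $\Delta_0$ containing an edge $e$ with both ends at $\gamma$. A lift of $e$ is realized by the geodesic from $\xi_n$ to $\rho_n(u)\xi_n$, for a fixed $u\in G-\gen\gamma$. Since $\rho_n$ converges to a discrete faithful representation, this geodesic passes within bounded distance of $o$. Likewise the geodesic from $\xi_n$ to $\rho_n(\psi_n(u))\xi_n$, which realizes $\psi_n(e)$, passes within bounded distance of $x_n$. Enlarge $L$ so that $Y_n(L)$ contains $o$, $x_n$ and these nearby points. Then $o$ is close to the image of $c_{\Delta_0}$, and $x_n$ to that of $c_{\psi_n(\Delta_0)}$. Now $\Delta_0$ is joined to $\psi_n(\Delta_0)$ by a sequence of flips \cite{Ha}, and each flip retains an edge ending at $\gamma$. This gives the chain.

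\smallskip\noindent{\em Step 2. The chain cannot pass the ends.}

Given $r$, for large $n$ the chain provides $y_n\in Y_n(L)$ with
$$r\le d(y_n,\gen{\rho_n(\gamma)}o)=d(y_n,o)\le r+D.$$
Choose $g_n\in G-\gen\gamma$ such that $\rho_n(g_n)$ moves $y_n$ by at most $L$. Along a subsequence, $y_n\to y$ and $\rho_n(g_n)\to\hat g\in\hat G$. By (L1), $\hat g$ does not commute with $\rho(\gamma)$. So $\rho(\gamma)$ moves $y$ by an amount between $\epsilon(L)$ and $L$, while $d(y,\gen{\rho(\gamma)}o)\ge r$.

Hence $y$ is within a distance, independent of $r$, of a point $y'$ on the horosphere which covers the boundary of the cusp of $\gamma$. Both $\hat g$ and $\rho(\gamma)$ move $y'$ by at most some $L'$ independent of $r$. As $r\to\infty$, the image $\bar y$ of $y'$ in $N$ exits one of the two ends of the annulus bounding this cusp. We may assume that $y'$ lies in the lift $\tilde U_F$ of $U_F$ stabilized by $\rho(\pi_1(F))$.

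Consider the geodesic loop at $p(\bar y)$ representing $\hat g$. By Lemma \ref{endproper}, it leaves every compact set as $r\to\infty$. By (L3), it stays in a fixed thick part of $\hat N$, which contains the image of only a compact part of $F^+$. So for large $r$ the loop misses $p(F^+)$. Then all the points $\hat g^iy'$ lie in $\tilde U_F$. Since $p$ is finite-to-one on $U_F$, we have $\hat g^m=\rho(h)$ for some $m>0$ and $h\in\pi_1(F)$. By (L1), for large $n$,
$$g_n^m=h\in G\cap\pi_1(F)=\gen\gamma.$$
Thus $g_n$ commutes with $\gamma$, contradicting $g_n\notin\gen\gamma$.
\end{proof}

\section{Properness in the absence of transparent clusters}\label{proper}

\begin{prop}\label{necessary}
If $\Out(\Gamma)$ does not act properly at $\rho$, then $\rho$ has a transparent cluster.
\end{prop}

The proof occupies this section. Suppose that $\rho_n\to\rho$, that the automorphisms $\phi_n$ are distinct in $\Out(\Gamma)$, and that $k_n(\rho_n\circ\phi_n)k_n^{-1}$ converges for some $k_n\in\PSL$. We may pass to subsequences, precompose all the $\phi_n$ with one automorphism, and change each $\phi_n$ by an inner automorphism (adjusting $k_n$). So we assume that the geometric limit $\hat G$ exists, and that each $\phi_n$ is realized as in Theorem \ref{char}(4). We may also assume that one of the following holds.
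\begin{enumerate}
\item[(a)] Each $\phi_n$ acts on the stabilizer of every page as a conjugation.
\item[(b)] The $\phi_n$ induce distinct outer automorphisms of the group of some interval bundle component of $\Sigma$.
\end{enumerate}

\subsection{Twists along the frontier}

\begin{lemma}
In case (a), some cluster is a transparent annulus.
\end{lemma}

\begin{proof}
Let $g_n(Q)\in\Gamma$ be the unique element by which $\phi_n$ conjugates the stabilizer of the page $Q$. Then $g_n(hQ)=\phi_n(h)g_n(Q)h^{-1}$ for $h\in\Gamma$. Suppose that $g_n(Q)^{-1}g_n(Q')$ takes finitely many values for each adjacent pair $Q,Q'$. If we normalize so that $g_n(Q_0)=1$, then $\phi_n(h)=g_n(hQ_0)h$ takes finitely many values for each $h$. This is impossible, since $\Gamma$ is finitely generated.

So we may assume that $Q$ and $Q'$ are adjacent, that $g_n(Q)=1$, and that the elements $z_n=g_n(Q')$ are distinct. They lie in the centralizer $A$ of an element $a$ generating the stabilizer of a lifted annulus between $Q$ and $Q'$. Applying (L2) to the stabilizer of $Q$ shows that $\{k_n\}$ is bounded. Applying it to that of $Q'$ then shows that $\{\rho_n(z_n)\}$ is bounded. A subsequence converges to an element $t$ of the centralizer $\hat A$ of $\rho(a)$ in $\hat G$. By (L1), no positive power of $t$ lies in $\rho(A)$. Hence $\hat A$ is a rank two parabolic group, and $A$ is generated by a cusp curve $\gamma$. The annulus bounding this cusp has compact image in $\hat N$. By Lemma \ref{endproper} neither adjacent side is degenerate, so the cluster of $\gamma$ is an annulus.

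As $a$ stabilizes at least two planes, a power of $\gamma$ is one end of an essential annulus. By Theorem \ref{char}(3), $\gamma$ is isotopic into $\Sigma\cap\partial M$. It is peripheral there, because $a$ stabilizes a lifted frontier annulus. So $\gamma$ is isotopic to a boundary curve of a frontier annulus, and its cluster is transparent.
\end{proof}

\subsection{Interval bundle components}

Assume now that (b) holds. Let $B$ be the base of the interval bundle and let $R\subset\partial M$ be its $\partial I$-bundle. Then $R\to B$ is the orientation double cover. Let $\tau$ be its deck involution. The homeomorphisms of $B$ which induce $\phi_n$ lift to homeomorphisms $\psi_n$ of $R$ which commute with $\tau$ and fix $\partial R$ pointwise.

Choose finitely many non-peripheral simple closed geodesics which fill $B$, and let $C$ be the set of components of their preimages in $R$. For $c\in C$, the curves $\psi_n(c)$ have bounded $\rho_n$-length. We may assume that each sequence $\{\psi_n(c)\}$ converges in the Hausdorff topology, and is either constant or consists of distinct curves. By (b), some sequence is of the second kind.

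Call a minimal lamination {\em active} if it lies in the limit of a sequence of the second kind. Call a degenerate side $F$ active if $\lambda_F$ is active; then $F$ is isotopic into $R$. The set of active laminations is $\tau$-invariant. If a closed curve $\delta$ is active, the collar lemma shows that the corresponding curves $\psi_n(c)$ cross $\delta$ at angles tending to $0$. So $\delta$ is non-peripheral in $R$, and the projections of $\psi_n(c)$ to the annulus about $\delta$ leave every bounded set. Two active laminations cannot cross, since otherwise $i(\psi_n(c),\psi_n(c'))=i(c,c')$ would tend to infinity for some $c,c'\in C$.

\begin{lemma}\label{start}
Either some degenerate side is active, or some cluster is an annulus with active core.
\end{lemma}

\begin{proof}
Let $\{\psi_n(c)\}$ be of the second kind. We may assume that it lies in one component $S$ of $\partial M$. Let $\lambda$ be a component of the support of a projective limit. Then $\lambda$ is active. By continuity of length it is unrealizable for $\rho|_{\pi_1(S)}$.

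Suppose that $\lambda$ is a closed curve. It is parabolic, so it is homotopic in $M$ into $P$. By Lemma \ref{planes}, one of $\lambda$ and $\tau\lambda$ is homotopic into $P$ within $\partial M$, and so is an active cusp curve $\gamma$. If both adjacent sides are geometrically finite, we are done. Otherwise Lemma \ref{cross}, with $W$ the annulus about $\gamma$, shows that an adjacent degenerate side is active.

Suppose instead that $\lambda$ is the lamination of a degenerate end of $\rho|_{\pi_1(S)}$, and let $W\subset R$ be the subsurface it fills. By the Covering Theorem this end finitely covers the end facing some degenerate side $F$. So $\pi_1(W)$ has finite index in the stabilizer of a lift $\tilde F$. By Lemma \ref{planes}, after possibly applying $\tau$, the lift of $W$ and $\tilde F$ lie in the same plane. Essential subsurfaces of a surface with commensurable groups are isotopic. So $W=F$ and $\lambda=\lambda_F$.
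\end{proof}

\begin{lemma}\label{spread}
Let $F$ be an active side, let $\gamma$ be a component of $\partial F$, and suppose that the side $F'$ across $\gamma$ is degenerate. Then $\gamma$ is non-peripheral in $R$, and $F'$ is active.
\end{lemma}

\begin{proof}
Choose $c\in C$ with $\pi_F(\psi_n(c))\to\lambda_F$. Let $S$ be the component of $\partial M$ containing $F$.

Suppose first that $\gamma$ is non-peripheral in $R$. Since $\psi_n(C)$ fills $R$, along a subsequence $\psi_n(c')$ crosses $\gamma$ for a fixed $c'\in C$. Its intersection number with $\psi_n(c)$ is constant, so $\pi_F(\psi_n(c'))$ leaves every bounded set. Lemma \ref{cross}, applied to the end facing $F'$ with $W=F$, shows that $F'$ is active.

It remains to rule out the case that $\gamma$ is a boundary curve of the component $R_0$ of $R$ containing $F$. In this case take a base point $x\in\gamma$, which the realizations of the $\phi_n$ fix. Let $Q_1$ be the bundle page containing the lifted base point. Let $Q_2,\dots,Q_l$ be the pages adjacent to it across the lifted annulus through that point, and let $G_i$ be the stabilizer of $Q_i$. Since $\gamma$ generates its own centralizer, all pieces and annuli between these pages have stabilizer $\gen\gamma$. Thus $l\ge2$, because the frontier annuli are essential, and $\phi_n$ preserves each $G_i$. It acts on $G_i$ by a homeomorphism of the base if $Q_i$ is a bundle page, and otherwise as conjugation by a power of $\gamma$.

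We claim that $\{k_n\rho_n(\gamma)^{m_n}\}$ is bounded for suitable $m_n$. If some $Q_i$ is not a bundle page, this follows from (L2). If all are bundle pages, then $l\ge3$ by Theorem \ref{char}(2). Let $\tilde S$ be the plane containing the lifted base point. Each face of a $Q_i$ covers a non-annular surface and has a $\gamma$-invariant boundary line. So $\tilde S$ contains at most two such faces, one on each side of the lift of $\gamma$. Choose $Q_i$ with no face in $\tilde S$. A subgroup of $G_i$ strictly containing $\gen\gamma$ is non-abelian, so it contains a non-peripheral element. By Lemma \ref{planes}, $G_i\cap\pi_1(S)=\gen\gamma$. As $\pi_1(S)$ contains $\pi_1(F)$ and $\pi_1(F')$, Lemma \ref{trap} with $G=G_i$ proves the claim.

We now build a curve from both markings. Choose simple loops $u\subset R_0$ and $v\subset F'$, based at $x$ and otherwise interior, which are not powers of $\gamma$. By the claim, the elements
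$$u_n=\gamma^{-m_n}\phi_n(u)\gamma^{m_n}$$
have bounded images under $\rho_n$. Each $u_n$ is represented by a simple loop in $R_0$, namely the image of $\psi_n(u)$ under a power of a twist near $\gamma$. Its intersection number with $\psi_n(c)$ is bounded.

The abstract surface $R_0\cup_\gamma F'$ immerses $\pi_1$-injectively in $S$. By Scott's theorem \cite{Sc} it embeds in a finite cover $S'$, and there $F'$ faces a degenerate end of $\rho|_{\pi_1(S')}$. In $S'$ the loops $u_n$ and $v$ touch only at $x$. So one of $u_nv^{\pm1}$ is represented by a simple closed curve $\alpha_n$. This curve crosses $\gamma$ essentially and has bounded $\rho_n$-length. Its intersection number with $\psi_n(c)$ is bounded, so $\pi_F(\alpha_n)$ leaves every bounded set. But $\alpha_n\cap F'$ is a fixed arc. This contradicts Lemma \ref{cross}.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{necessary}]
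By Lemmas \ref{start} and \ref{spread}, there is a cluster $Z$ of one of two types. Either $Z$ is an annulus with active core, or all sides in $Z$ are active and no cusp curve with degenerate ends on both sides is peripheral in $R$. Give $R$ a $\tau$-invariant hyperbolic metric with geodesic boundary. In the first case let $Z^*$ be the geodesic core. In the second let $Z^*$ be the union of the closures of the open subsurfaces filled by the $\lambda_F$, for $F\subset Z$. In both cases $Z$ is isotopic to a regular neighborhood of $Z^*$ in $R$. We show that $Z^*\cap\tau Z^*=\emptyset$.

If $F,F'\subset Z$ are sides, possibly equal, then $\lambda_F\ne\tau\lambda_{F'}$. Otherwise $F$ and $F'$ would have lifts with the same stabilizer, on opposite faces of a bundle page. The cover of $N$ associated to $\pi_1(F)$ would then have two ends with the same ending lamination. Since active laminations do not cross, $\lambda_F$ and $\tau\lambda_{F'}$ are disjoint, and so are the open subsurfaces they fill.

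In either case, then, $Z^*$ and $\tau Z^*$ can meet only along a closed geodesic $\gamma'=\tau\gamma$, where $\gamma$ and $\gamma'$ are cusp curves. The fibers over $\gamma$ would then form an essential, possibly singular, annulus with both ends in $P$. This is impossible.

So a regular neighborhood of $Z^*$ projects injectively to $B$. The bundle over its image is an embedded copy of $Z\times I$ whose fibers lift to arcs joining distinct planes. Hence $Z$ is transparent.
\end{proof}

\section{Proofs of the main results}\label{assembly}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{necessary} says that (3) implies (2). Suppose that (2) holds and that $\rho\sim\sigma$, so that $\rho_n\to\rho$ and $\rho_n\circ\phi_n\to\sigma$ for some $\rho_n$ and $\phi_n$. Then $\{\phi_n\}$ has a constant subsequence, and $N_\sigma=N_\rho$ in $AI(M)$. So (2) implies (1). If (3) fails, Proposition \ref{nonsep} and the countability of $\Out(\Gamma)$ give uncountably many points which cannot be separated from $N_\rho$. In particular (1) fails.
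\end{proof}

\begin{proof}[Proof of Corollary \ref{surface}]
Every compact core is homeomorphic to $S\times I$, so every cluster is transparent. A representation has no clusters exactly when it is quasifuchsian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Let $\gamma$ be a boundary curve of a primitive essential annulus, and let $P$ be an annular neighborhood of $\gamma$. Then $(M,P)$ is pared. By \cite{Oh,NS} there is $\rho$ with this relative core for which exactly one side $F$, adjacent to $\gamma$, is degenerate. The only cluster is $F\cup P$. If it were transparent, two crossing curves in $F$ would be ends of essential annuli, contrary to the hypothesis on $\Sigma$. So the action is proper at $\rho$, and $N_\rho$ is separated.

By Theorem \ref{density}, $\rho$ is a limit of geometrically finite representations having $P$ as a transparent cluster. Thus the set of separated points is not open. Finally, we recall an observation of Minsky (see \cite{Lee}). The squared trace of $\gamma$ is a non-constant holomorphic function near $\rho$ in $X(M)$. So $\rho$ is a limit of characters at which $\gamma$ has finite order. Each of these is fixed by a non-trivial power of the Dehn twist in the annulus. Hence $\rho$ lies in no domain of discontinuity.
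\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
If there is a primitive essential annulus, both properties fail by \cite[Theorem 1.2]{CS}. Suppose there is none. It suffices to prove proper discontinuity. For incompressible boundary this is \cite[Corollary 1.2]{CMa}. Otherwise, by the remark following \cite[Proposition 7.4]{CS}, $M$ is obtained from one or two thickened tori by adding one 1-handle. So $\Gamma=A*A'$, with $A\cong\Z^2$ and with $A'$ isomorphic to $\Z$ or $\Z^2$.

Suppose that $\{\rho_n\}$ and $\{\rho_n\circ\phi_n\}$ converge in $AH(M)$. We may assume that $\phi_n$ preserves $A$, and also $A'$ if it has rank two. The shape of a marked rank two cusp is a continuous function from $AH(M)$ to $\mathbb C-\mathbb R$, on which ${\rm GL}_2(\Z)$ acts properly discontinuously. So we may assume that $\phi_n$ is the identity on each rank two factor. This settles the case $A'\cong\Z^2$.

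If $A'=\gen t$, then after conjugating by an element of $A$ we have $\phi_n(t)=t^{\pm1}a_n$ with $a_n\in A$. Normalize the convergent representations $\rho_n$ so that $\rho_n(a_n)=T_{w_n}$. The trace of $\rho_n(\phi_n(t))$ is, up to sign, $\operatorname{tr}\rho_n(t)\pm c_nw_n$. Here $c_n$ is the lower left entry of $\rho_n(t)$, which has a non-zero limit. So $\{w_n\}$ is bounded, and there are only finitely many $a_n$. In both cases the $\phi_n$ cannot be distinct in $\Out(\Gamma)$.
\end{proof}

\end{document}
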